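\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal J}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\clconv}{\operatorname{cl\,conv}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\seg}[1]{[0,#1]}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Mixed volumes of random hulls via cyclic shifts]
{Expected mixed volumes of random convex hulls via cyclic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

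\begin{document}

\begin{abstract}
Bolotin and Zaporozhets found the expected mixed volume of the convex hulls of independent walks with exchangeable increments. We give a short proof of their formula. It shows that, inside the expectation, a hull $\conv(0,S_1,\ldots,S_n)$ may be replaced by the zonotope $\sum_{a=1}^n\seg{S_a/a}$. The only geometric step is a telescoping sum of chord lengths over the cyclic shifts of the increments. Their formula for L\'evy processes then follows by sampling at uniform random times and monotone convergence, and it holds without moment assumptions.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}

Exact mean values for convex hulls of random walks have been known since the 1950s. On the line, the basic result is the identity
\begin{equation}\label{eq:kac}
 \E\max(0,S_1,\ldots,S_n)=\sum_{a=1}^n\frac{\E\max(0,S_a)}{a},
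\end{equation}
published by Kac \cite{Kac} with a combinatorial proof due to Dyson. The mean perimeter in the plane was treated by Spitzer and Widom \cite{SpitzerWidom} and by Baxter \cite{Baxter}, and higher dimensions by Barndorff-Nielsen and Baxter \cite{BarndorffBaxter} and by Vysotsky and Zaporozhets \cite{VZ}. For Brownian motion and stable processes see \cite{Eldan,MolchanovWespi}.

For instance, let $S$ be a random walk in $\R^d$ with i.i.d.\ increments in general position, and let $S^{(1)},\ldots,S^{(d)}$ be independent copies of it. By \cite[Corollary~2]{VZ}, the hull $C=\conv(0,S_1,\ldots,S_n)$ satisfies
\begin{equation}\label{eq:known}
 \E\Vol_d(C)=\frac1{d!}
 \sum_{\substack{j_1,\ldots,j_d\ge1\\j_1+\cdots+j_d\le n}}
 \frac{\E\bigl|\det\bigl[S^{(1)}_{j_1},\ldots,S^{(d)}_{j_d}\bigr]\bigr|}{j_1\cdots j_d}.
\end{equation}
Bolotin and Zaporozhets \cite{BZ} recently extended \eqref{eq:known} to mixed volumes of several independent hulls, allowing arbitrary exchangeable increments. They also obtained an integral formula for L\'evy processes.

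Their proof rests on an identity which, for any valuation, turns a sum over all orderings of the increments into a sum over set partitions. In \cite{BZ} it is derived from the staircase triangulation of the cube by inclusion-exclusion, Stirling numbers and M\"obius inversion. The same authors later indicated a much shorter derivation \cite[Remark~2.3]{BZabs}: a point lies in as many closed chambers as there are permutations fixing it. This gives the shortest earlier route to the theorem that we know. It still needs the inclusion-exclusion theorem for valuations on polytopes \cite{Volland} and the valuation property of mixed volumes. One must then transfer the identity to linearly dependent increments and count permutations with prescribed cycles.

The aim of this note is to give a direct proof which needs none of these tools. We compare the hull $C$ with the zonotope spanned by the running averages of the same walk,
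\begin{equation}\label{eq:W}
 W=\seg{S_1}+\seg{S_2/2}+\cdots+\seg{S_n/n}.
\end{equation}
Delete the last point $S_n$ from the hull and add the segment $\seg{S_n/n}$ instead. On average over the $n$ cyclic shifts of the increments this does not change the volume, because the lengths of the chords parallel to $S_n$ telescope (Lemma~\ref{lem:cyclic}). Repeating the step turns $C$ into $W$, and mixed volumes of zonotopes are sums of determinants.

For $d=1$ this is essentially Dyson's proof of \eqref{eq:kac}, and cyclic shifts are also the classical tool of \cite{Spitzer,Baxter,BarndorffBaxter}. What we add is the observation that Dyson's argument works on every line parallel to $S_n$, even after a convex body has been added to the hull.

In continuous time, \cite{BZ} samples the processes on grids, as in \cite{MolchanovWespi}, and controls the resulting improper Riemann sums by a small-time moment estimate. We sample at independent uniform times; random sampling times were used for the Brownian hull by Eldan \cite{Eldan}. The discrete formula then becomes the desired integral with an extra factor that increases to one, so the passage to the limit requires no estimate.

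Section~\ref{sec:prelim} lists the standard facts that we use, and Section~\ref{sec:main} states the results. The deterministic lemma is proved in Section~\ref{sec:cyclic}, the discrete formula in Section~\ref{sec:discrete}, and the continuous-time formula in Section~\ref{sec:continuous}.

%======================================================================
\section{Convex-geometric preliminaries}\label{sec:prelim}

\subsection{Mixed volumes}

Write $\mathcal K^d$ for the non-empty compact convex subsets of $\R^d$, of any dimension, and $P[m]$ for $m$ copies of $P$. The following facts can be found in \cite[Chapter~5]{Schneider}. The mixed volume $V_d\colon(\mathcal K^d)^d\to[0,\infty)$ is symmetric and continuous in the Hausdorff metric. In each argument it is Minkowski linear, translation invariant and increasing. By Minkowski's theorem,
\begin{equation}\label{eq:minkowski}
 \Vol_d(P+\lambda_1L_1+\cdots+\lambda_{d-m}L_{d-m}),
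 \qquad\lambda_1,\ldots,\lambda_{d-m}\ge0,
\end{equation}
is a polynomial in which the monomial $\lambda_1\cdots\lambda_{d-m}$ has the coefficient $\frac{d!}{m!}V_d(P[m],L_1,\ldots,L_{d-m})$. For segments,
\begin{equation}\label{eq:segments}
 V_d\bigl(\seg{x_1},\ldots,\seg{x_d}\bigr)
 =\frac1{d!}\bigl|\det[x_1,\ldots,x_d]\bigr|.
\end{equation}

\subsection{Index sets}

We use the notation of \cite{BZ}. With $\N=\{1,2,\ldots\}$, let
\begin{align*}
 \J_m(n)&=\{(j_1,\ldots,j_m)\in\N^m:j_1+\cdots+j_m\le n\},\\
 \Delta_m(T)&=\{(t_1,\ldots,t_m)\in(0,\infty)^m:t_1+\cdots+t_m\le T\}.
\end{align*}
For $m=0$ each set consists of the empty tuple, which has mass one. Expectations of non-negative quantities are taken in $[0,\infty]$ throughout.

%======================================================================
\section{Main results}\label{sec:main}

Fix non-negative integers $m_1,\ldots,m_k$ with sum $d$. The double index $(r,i)$ always runs over the $d$ pairs with $1\le i\le k$ and $1\le r\le m_i$, and $[y_{r,i}]_{r,i}$ is the $d\times d$ matrix with columns $y_{r,i}$.

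\subsection{Exchangeable increments and random walks}

Consider $k$ independent sequences $(\xi_{1,i},\ldots,\xi_{n_i,i})$ of random vectors in $\R^d$. Each is assumed to be exchangeable, that is, its law is invariant under permutations of its terms. Let $S_{0,i}=0$ and $S_{a,i}=\xi_{1,i}+\cdots+\xi_{a,i}$, and set
\[
 C_i=\conv(S_{0,i},\ldots,S_{n_i,i}),\qquad
 W_i=\sum_{a=1}^{n_i}\seg{S_{a,i}/a}.
\]
Let $\J=\prod_{i=1}^k\J_{m_i}(n_i)$. For $\mathbf j=(j_{r,i})\in\J$ define
\begin{equation}\label{eq:blocks}
 a_{r,i}=j_{1,i}+\cdots+j_{r,i},\qquad
 \mathcal D(\mathbf j)
 =\Bigl|\det\bigl[S_{a_{r,i},i}-S_{a_{r-1,i},i}\bigr]_{r,i}\Bigr|,
\end{equation}
where $a_{0,i}=0$. The columns here are the sums of the increments over consecutive blocks of lengths $j_{r,i}$.

\begin{theorem}[Exchangeable increments]\label{thm:discrete}
Without any moment or general-position assumption,
\begin{align}
 \E V_d\bigl(C_1[m_1],\ldots,C_k[m_k]\bigr)
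 &=\E V_d\bigl(W_1[m_1],\ldots,W_k[m_k]\bigr)\label{eq:main-zonotope}\\
 &=\frac1{d!}\sum_{\mathbf j\in\J}
 \frac{\E\mathcal D(\mathbf j)}{\prod_{r,i}j_{r,i}}.\label{eq:main-sum}
\end{align}
\end{theorem}

The equality of the first and last expressions is \cite[Theorem~3.1]{BZ}. We are not aware of an earlier statement of the intermediate form \eqref{eq:main-zonotope}. The next statement is \cite[Corollary~3.2]{BZ}, and it contains \eqref{eq:known}.

\begin{corollary}[Random walks]\label{cor:iid}
Let the increments of each sequence be i.i.d.\ and integrable. Then \eqref{eq:main-sum} is finite, and
\[
 \E\mathcal D(\mathbf j)=\E\Bigl|\det\bigl[S^{(r,i)}_{j_{r,i}}\bigr]_{r,i}\Bigr|,
\]
where the walks $S^{(r,i)}$ are independent and $S^{(r,i)}$ has the law of the $i$th walk.
\end{corollary}

\begin{remark}
Unlike the identity used in \cite{BZ,BZabs}, the comparison with $W$ does not extend to all valuations. Let $d=1$ and take the increments $2$ and $0$ in uniformly random order. Then $C=[0,2]$, while $W$ is $[0,3]$ or $[0,1]$ with equal probabilities. The mean lengths agree, but the probabilities of covering the point $3$ do not.
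\end{remark}

\subsection{Independent L\'evy processes}

Let $X_1,\ldots,X_k$ be independent c\`adl\`ag L\'evy processes in $\R^d$, and let $T_1,\ldots,T_k>0$. Set
\[
 Z_i=\clconv\{X_i(t):0\le t\le T_i\},\qquad
 \Delta=\prod_{i=1}^k\Delta_{m_i}(T_i).
\]
For $\mathbf t=(t_{r,i})\in\Delta$ let $\mathcal D_X(\mathbf t)=\bigl|\det[X_i^{(r)}(t_{r,i})]_{r,i}\bigr|$, where the processes $X_i^{(r)}$ are independent and $X_i^{(r)}$ has the law of $X_i$.

\begin{theorem}[L\'evy processes]\label{thm:continuous}
For arbitrary independent L\'evy processes,
\begin{equation}\label{eq:main-continuous}
 \E V_d\bigl(Z_1[m_1],\ldots,Z_k[m_k]\bigr)
 =\frac1{d!}\int_\Delta
 \frac{\E\mathcal D_X(\mathbf t)}{\prod_{r,i}t_{r,i}}\dd\mathbf t.
\end{equation}
If $\E\|X_i(1)\|<\infty$ for every $i$, then both sides are finite.
\end{theorem}

For processes with finite first moments this is \cite[Theorem~3.5]{BZ}. The applications to stable processes and to orthoschemes in \cite{BZ} are consequences of these statements, and we do not repeat them.

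%======================================================================
\section{Cyclic shifts and parallel chords}\label{sec:cyclic}

Take any $x_1,\ldots,x_p\in\R^d$, $p\ge1$, and continue the sequence with period $p$. Put $s_0=0$, $s_\ell=x_1+\cdots+x_\ell$ and $v=s_p$, so that $s_{\ell+p}=s_\ell+v$. For $\ell\ge0$ consider the hulls of $p$ and of $p+1$ consecutive points,
\[
 A_\ell=\conv(s_\ell,\ldots,s_{\ell+p-1}),\qquad
 B_\ell=\conv(s_\ell,\ldots,s_{\ell+p}).
\]

\begin{lemma}[Cyclic-averaging identity]\label{lem:cyclic}
Let $0\le m\le d$, let $K,L_1,\ldots,L_{d-m}\in\mathcal K^d$, and put $\phi(P)=V_d(P[m],L_1,\ldots,L_{d-m})$. Then
\begin{equation}\label{eq:cyclic}
 \sum_{\ell=0}^{p-1}\phi(K+B_\ell)
 =\sum_{\ell=0}^{p-1}\phi\bigl(K+A_\ell+\seg{v/p}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\phi=\Vol_d$. Indeed, we may then replace $K$ by $K+\lambda_1L_1+\cdots+\lambda_{d-m}L_{d-m}$ and compare the coefficients of $\lambda_1\cdots\lambda_{d-m}$, as in \eqref{eq:minkowski}. If $v=0$, then $B_\ell=A_\ell$ and there is nothing to prove, so let $v\ne0$.

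Since $s_{\ell+p}=s_\ell+v$, we have
\begin{equation}\label{eq:sandwich}
 A_\ell\subset B_\ell\subset A_\ell+\seg v,
 \qquad
 A_{\ell+1}\subset B_\ell\subset A_{\ell+1}+\seg{-v},
\end{equation}
and these inclusions persist when $K$ is added. Hence a line $\{y+tv:t\in\R\}$ either misses all the sets in \eqref{eq:cyclic} or meets every $K+A_\ell$. In the second case let $[\alpha_\ell,\beta_\ell]$ be its intersection with $K+A_\ell$, in the coordinate $t$. The chord of $K+A_\ell+\seg{v/p}$ is then $[\alpha_\ell,\beta_\ell+1/p]$. The chord of $K+B_\ell$ begins at $\alpha_\ell$ by the first chain in \eqref{eq:sandwich}, and it ends at $\beta_{\ell+1}$ by the second. Finally, $A_p=A_0+v$ gives $\beta_p=\beta_0+1$, and therefore
\[
 \sum_{\ell=0}^{p-1}(\beta_{\ell+1}-\alpha_\ell)
 =\sum_{\ell=0}^{p-1}\Bigl(\beta_\ell+\frac1p-\alpha_\ell\Bigr).
\]
So the sets on the two sides of \eqref{eq:cyclic} have the same total chord length on every line parallel to $v$. By Fubini's theorem they have the same total volume.
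\end{proof}

%======================================================================
\section{Proof of the discrete results}\label{sec:discrete}

\subsection{Replacing one hull by a zonotope}

\begin{proposition}\label{prop:one}
Let $\boldsymbol\xi=(\xi_1,\ldots,\xi_n)$ be an exchangeable sequence in $\R^d$ with partial sums $S_0=0,S_1,\ldots,S_n$. Let $C$ be their convex hull, and let $W$ be given by \eqref{eq:W}. Define $\phi$ as in Lemma~\ref{lem:cyclic}, with a random tuple $(L_1,\ldots,L_{d-m})$ independent of $\boldsymbol\xi$. Then $\E\phi(C)=\E\phi(W)$.
\end{proposition}

\begin{proof}
The sets
\[
 H_p=\conv(S_0,\ldots,S_p)+\sum_{a=p+1}^n\seg{S_a/a},\qquad 0\le p\le n,
\]
lead from $H_0=W$ to $H_n=C$. Fix $p\ge1$, and apply Lemma~\ref{lem:cyclic} to $\xi_1,\ldots,\xi_p$ with $K=\sum_{a=p+1}^n\seg{S_a/a}$, the empty sum being $\{0\}$. For $0\le\ell<p$, the $a$th partial sum of the sequence
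\[
 (\xi_{\ell+1},\ldots,\xi_p,\ \xi_1,\ldots,\xi_\ell,\ \xi_{p+1},\ldots,\xi_n)
\]
equals $s_{\ell+a}-s_\ell$ for $a\le p$ and $S_a$ for $a\ge p$. The sets $H_p$ and $H_{p-1}$ built from this sequence are thus translates of $K+B_\ell$ and of $K+A_\ell+\seg{v/p}$, respectively. The sequence has the law of $\boldsymbol\xi$ and is independent of $(L_1,\ldots,L_{d-m})$. Taking expectations in \eqref{eq:cyclic}, we get $p\,\E\phi(H_p)=p\,\E\phi(H_{p-1})$. As this holds for $p=1,\ldots,n$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}

Use Proposition~\ref{prop:one} to replace $C_i[m_i]$ by $W_i[m_i]$ for $i=1,\ldots,k$ in turn. This is allowed because at the $i$th step the remaining arguments depend only on the other sequences. We obtain \eqref{eq:main-zonotope}.

Now expand the mixed volume of the zonotopes by multilinearity and \eqref{eq:segments}. A term that uses a segment twice is zero. Every other term selects, for each $i$, indices $1\le a_{1,i}<\cdots<a_{m_i,i}\le n_i$, and each selection occurs $m_1!\cdots m_k!$ times. The selections correspond to the arrays $\mathbf j\in\J$ through \eqref{eq:blocks}, and subtracting consecutive columns gives $|\det[S_{a_{r,i},i}]_{r,i}|=\mathcal D(\mathbf j)$. Hence
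\begin{equation}\label{eq:expanded}
 \E V_d\bigl(W_1[m_1],\ldots,W_k[m_k]\bigr)
 =\frac1{d!}\sum_{\mathbf j\in\J}\E\mathcal D(\mathbf j)
 \prod_{i=1}^k\frac{m_i!}{a_{1,i}\cdots a_{m_i,i}}.
\end{equation}

Reordering the blocks of one sequence is a permutation of its increments. Thus $\E\mathcal D(\mathbf j)$, like the set $\J$, is invariant under permutations of $j_{1,i},\ldots,j_{m_i,i}$ for each $i$. We may therefore replace the $i$th factor of the product in \eqref{eq:expanded} by its average over these $m_i!$ permutations. This yields \eqref{eq:main-sum}, by the classical identity
\[
 \sum_{\sigma}\prod_{r=1}^m\frac1{j_{\sigma(1)}+\cdots+j_{\sigma(r)}}
 =\frac1{j_1\cdots j_m},
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,m\}$. The identity follows by induction on $m$, since the terms with $\sigma(m)=r$ add up to $\frac{j_r}{j_1+\cdots+j_m}\cdot\frac1{j_1\cdots j_m}$.
\qed

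\subsection{Independent increments}

In the setting of Corollary~\ref{cor:iid}, the columns in \eqref{eq:blocks} are independent, and the column $(r,i)$ has the law of $S_{j_{r,i},i}$. Hadamard's inequality then gives $\E\mathcal D(\mathbf j)\le\prod_{r,i}\E\|S_{j_{r,i},i}\|<\infty$. This proves the corollary.

%======================================================================
\section{Proof of the continuous-time result}\label{sec:continuous}

\subsection{Sampling at uniform times}

For each $i$ take an infinite sequence of uniform points in $[0,T_i]$, all independent of one another and of the processes. Given $n$, let $\theta_{1,i}<\cdots<\theta_{n,i}$ be the first $n$ of them in increasing order, and let $\theta_{0,i}=0$. Put
\[
 S_{a,i}=X_i(\theta_{a,i}),\qquad C_i^{(n)}=\conv(S_{0,i},\ldots,S_{n,i}).
\]
The vector of spacings $(\theta_{a,i}-\theta_{a-1,i})_{a=1}^n$ is uniform on $\Delta_n(T_i)$ and hence exchangeable. Given the sampling times, the increments $S_{a,i}-S_{a-1,i}$ are independent, and the increment over a spacing of length $t$ has the law of $X_i(t)$. So the increments form $k$ independent exchangeable sequences, and Theorem~\ref{thm:discrete} applies.

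Fix $\mathbf j\in\J$ and let $t_{r,i}=\theta_{a_{r,i},i}-\theta_{a_{r-1,i},i}$. Given the sampling times, $\mathcal D(\mathbf j)$ has the law of $\mathcal D_X(\mathbf t)$. The vectors $\mathbf t_i=(t_{1,i},\ldots,t_{m_i,i})$ are independent. Drop the index $i$ for a moment, and write $j_0=n-j_1-\cdots-j_m$ and $t_0=T-t_1-\cdots-t_m$. By the usual formula for the joint density of order statistics, $(t_1,\ldots,t_m)$ has on $\Delta_m(T)$ the density
\[
 \frac{n!}{T^n}\,\frac{t_0^{j_0}}{j_0!}\prod_{r=1}^m\frac{t_r^{j_r-1}}{(j_r-1)!}
 =\frac{j_1\cdots j_m}{t_1\cdots t_m}
 \left\{n!\prod_{r=0}^m\frac{(t_r/T)^{j_r}}{j_r!}\right\}.
\]
The factor $j_1\cdots j_m$ cancels against the denominator in \eqref{eq:main-sum}. The expression in braces is a multinomial probability. Its sum over $\J_m(n)$ is the probability that $n$ independent uniform points in $[0,T]$ hit each of $m$ fixed disjoint intervals of lengths $t_1,\ldots,t_m$. Call this probability $q_n(t_1,\ldots,t_m;T)$. Theorem~\ref{thm:discrete} now reads
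\begin{equation}\label{eq:sampled}
 \E V_d\bigl(C_1^{(n)}[m_1],\ldots,C_k^{(n)}[m_k]\bigr)
 =\frac1{d!}\int_\Delta
 \frac{\E\mathcal D_X(\mathbf t)}{\prod_{r,i}t_{r,i}}
 \prod_{i=1}^kq_n(\mathbf t_i;T_i)\dd\mathbf t.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:continuous}}

Let $n\to\infty$ in \eqref{eq:sampled}. On the right, each $q_n(\mathbf t_i;T_i)$ increases to one. On the left, almost surely the sampling times are dense in $[0,T_i]$ and $X_i$ does not jump at $T_i$. By right continuity, the increasing sets $C_i^{(n)}$ then have a dense union in the compact set $Z_i$, so they converge to $Z_i$ in the Hausdorff metric. Since mixed volumes are increasing and continuous, monotone convergence on both sides gives \eqref{eq:main-continuous}.

It remains to prove finiteness when $\E\|X_i(1)\|<\infty$ for all $i$. For a L\'evy process this condition implies $\E\sup_{t\le T_i}\|X_i(t)\|<\infty$; see \cite[Theorem~25.18]{Sato}. Applying \eqref{eq:main-continuous} with $d=k=1$ to a coordinate $Y$ of $X_i$, we find
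\[
 \int_0^{T_i}\frac{\E|Y(t)|}{t}\dd t
 =\E\Bigl(\sup_{t\le T_i}Y(t)-\inf_{t\le T_i}Y(t)\Bigr)<\infty.
\]
Summing over the coordinates shows that $I_i=\int_0^{T_i}t^{-1}\E\|X_i(t)\|\dd t$ is finite. By Hadamard's inequality and the independence of the columns, the integral in \eqref{eq:main-continuous} is at most $I_1^{m_1}\cdots I_k^{m_k}$.
\qed

%======================================================================
\section*{Use of artificial intelligence tools}

This note, including its proofs, was produced by Claude (Anthropic), a large language model.

%======================================================================
\end{document}
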